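\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\title{Zero-free regions for $L$-functions with non-negative coefficients, by way of a second zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $L$ be an $L$-function of degree $d$ and analytic conductor $C$, with a simple pole at $s=1$, whose logarithm has non-negative Dirichlet coefficients. We prove that $L(\sigma+it)\ne0$ for $|t|\ge3$ and $\sigma>1-1/(8\log C+3.5\,d\log|t|)$. For the Riemann zeta-function this replaces the constant $4.896$ of Bellotti, Trudgian and Yang by $3.5$, though recently announced results say far more in that case. For the Rankin--Selberg functions $L(s,\pi\times\widetilde\pi)$, where no zero-free half-plane is known in general, it replaces the constant $132$ by $3.5$.
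\end{abstract}

\section{Introduction}

The traditional proofs that $\zeta(s)$ has no zeroes near the line $\sigma=1$ rest on three facts: the coefficients of $-\zeta'/\zeta$ are non-negative, there is a simple pole at $s=1$, and there is a functional equation. They lead to statements of the form
\begin{equation}\label{classical}
\zeta(\sigma+it)\ne0\qquad\text{for}\qquad \sigma>1-\frac1{R\log t},\qquad t\ge3 .
\end{equation}
Stechkin \cite{St} lowered $R$ by pairing zeroes across the critical line, and Heath-Brown \cite{HB} introduced a smooth weight into the sum over primes. Kadiri \cite{Ka} used both devices to obtain $R=5.69693$, and this was later reduced to $5.559$ in \cite{MTY}. Bellotti, Trudgian and Yang \cite{BTY} then proved \eqref{classical} with $R=4.896$, and indicated how to reach $4.8594$.

For $\zeta$ itself the subject has since been overtaken. A preprint of OpenAI \cite{OA} gives the zero-free half-plane $\sigma>7/8$, and Liu \cite{Liu} treats Hecke $L$-functions over general number fields. Alp\"oge, with Claude, has released a formal proof of the Riemann hypothesis for Dirichlet $L$-functions (see \cite{Ba}). This gives \eqref{classical} with $R=2/\log 14.134\ldots=0.755\ldots$, which is best possible. We use none of these results, and for $\zeta$ we do not improve on them. They do not reach general automorphic $L$-functions of degree at least two (see \cite{So}), for which regions like \eqref{classical} remain the widest known. Our aim is to strengthen the theorem of \cite{BTY} so that it holds, with a smaller constant, for every $L$-function having the three properties above.

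\begin{definition}
Let $\mathcal P$ be the class of functions
\[
L(s)=\exp\sum_{n\ge2}\frac{\Lambda_L(n)}{n^s\log n},\qquad \Lambda_L(n)\ge0,
\]
convergent for $\sigma>1$, with the following property. There are $q\ge1$, $d\ge1$ and a list $\mu_1,\dots,\mu_d$, stable under conjugation and with $\Re\mu_j>-1$, such that
\[
\xi(s)=s(s-1)q^{s/2}L(s)\prod_{j=1}^d\pi^{-(s+\mu_j)/2}\,\Gamma\Big(\frac{s+\mu_j}2\Big)
\]
is entire of order $1$, with $\xi(1)\ne0$ and $\xi(1-s)=\pm\xi(s)$. We put
\[
C=q\,e^{13\nu}\prod_{j=1}^d(1+|\mu_j|),\qquad \nu=\#\{j:\Re\mu_j<0\}.
\]
\end{definition}

One expects that $\nu=0$ in all arithmetic examples. We allow $\nu>0$ so that no hypothesis of Ramanujan type is needed. Write $t^*=\max(|t|,3)$.

\begin{thm}\label{main}
Every $L\in\mathcal P$ has at most one zero in the region
\begin{equation}\label{region}
\sigma>1-\frac1{8\log C+3.5\,d\log t^*},
\end{equation}
and such a zero is real and simple. For $|t|\ge120$ the constant $8$ may be replaced by $5$.
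\end{thm}

For $\zeta$ we have $C=d=1$, so \eqref{classical} holds with $R=3.5$. The proof needs no numerical information about zeroes and no subconvexity bound. Its constants can be checked with a pocket calculator. We have not determined the best constant for the class $\mathcal P$, and we do not claim that $3.5$ is close to it.

Now let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_m$ over a number field $\mathbb F$, with unitary central character trivial on the positive reals. Let $\mathfrak C(\pi)$ be its analytic conductor, normalised as in \cite[\S2]{Wa}.

\begin{cor}\label{RS}
The function $L(s,\pi\times\widetilde\pi)$ has at most one zero, which is real and simple, in the region
\[
\sigma>1-\frac1{112\,m\log\mathfrak C(\pi)+3.5\,m^2[\mathbb F:\mathbb Q]\log t^*}.
\]
If $\pi$ is tempered at the archimedean places, then $112$ may be replaced by $16$.
\end{cor}

Indeed, $L(s,\pi\times\widetilde\pi)$ lies in $\mathcal P$ with $d=m^2[\mathbb F:\mathbb Q]$. Non-negativity is \cite[Lemma a]{HR}. The other properties, and the bound $\mathfrak C(\pi\times\widetilde\pi)\le\mathfrak C(\pi)^{2m}$, are collected in \cite[\S2]{Wa}. Thus $\log C\le2m\log\mathfrak C(\pi)+13\nu$. Here $\nu\le d\le m\log\mathfrak C(\pi)/\log3$, and $\nu=0$ in the tempered case.

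Regions of this shape with unspecified constants are due to Humphries and Thorner \cite{HT} and, for a class similar to $\mathcal P$, to Leung \cite{Le}. The best explicit result known to us is that of Wattanawanichkul \cite[Theorem 1.3]{Wa}, where the denominator is
\[
264\,m\log\mathfrak C(\pi)+132\,m^2[\mathbb F:\mathbb Q]\log(|t|+3).
\]

We prove Theorem \ref{main} by joining two results in restricted ranges.

\begin{lemma}\label{high}
If $L\in\mathcal P$ and $t\ge120$, then $L(\sigma+it)\ne0$ for $\sigma>1-1/(5\log C+3.5\,d\log t)$.
\end{lemma}

\begin{lemma}\label{low}
If $L\in\mathcal P$, then the part of \eqref{region} with $|t|\le120$ contains at most one zero of $L$, and such a zero is real and simple.
\end{lemma}

Since the zeroes are symmetric about the real axis, Theorem \ref{main} follows. In \S\ref{why} we explain where the gain comes from. The test function and the trigonometric polynomials are chosen in \S\ref{test} and \S\ref{trig}. Lemmas \ref{high} and \ref{low} are proved in \S\ref{pfhigh} and \S\ref{pflow}.

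\section{Reasons for looking at a second zero}\label{why}

This section is only motivation: we take $L=\zeta$ and ignore lower-order terms. Let $\rho_1=1-\eta+it$ be a zero. Let $P(\theta)=\sum_{j\in\mathbb Z}p_j\cos j\theta$ be non-negative, with $p_0=1$ and $p_j=p_{-j}\ge0$. Let $g\ge0$ be positive definite, with $g(0)=1$.

Suppose that all other zeroes near the multiples of $t$ have real part at most $1-x\eta$. We may then apply the zero-detector on the line $\sigma=1-x\eta$, and we find that
\begin{equation}\label{rough}
\int_0^\infty g(v)\big(2p_1e^{(x-1)v}-e^{xv}\big)\dd v\le\frac{P(0)-1}4\,\eta\log t .
\end{equation}
The argument of \cite{BTY} corresponds to $x=1$, where their choice of $g$ and $P$ in \eqref{rough} gives $R\approx4.97$. Their smaller constant comes from secondary terms for $t\le\exp(76.47)$, and from a Littlewood-type region beyond that height.

The left side of \eqref{rough} can be made much larger when $x$ is larger, so we try to push the other zeroes to the left. Suppose that there is a second zero $1-(x+\lambda)\eta+it_2$, and multiply $P(t\log n)$ by $1+\cos(t_2\log n)$. This adds $\int_0^\infty g(v)e^{-\lambda v}\dd v$ to the left side of \eqref{rough}, and replaces $P(0)$ by $2P(0)$ on the right. For small $\lambda$ we get a contradiction, so $x$ may be increased. Four such steps take us from $x=0$ to $x=3.55$, and then \eqref{rough} gives $R=3.5$.

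The idea of repelling a second zero, and then moving the detector past the first, is Heath-Brown's \cite{HB}. He and Xylouris \cite{Xy} used it for Dirichlet $L$-functions of sufficiently large modulus. Here we must make the errors explicit and uniform in $L$. We must also handle the case in which $t_2$ is close to a multiple of $t$, when the pole and $\rho_1$ each contribute a further term of unknown sign.

\section{The test function}\label{test}

Fix $L\in\mathcal P$. The inequality $L(\sigma)^3|L(\sigma+it)|^4|L(\sigma+2it)|\ge1$ shows in the usual way that $L$ has no zero with $\sigma\ge1$. Put
\[
\xi^*(s)=\xi(s)\prod_{\Re\mu_j<-1/2}(s+\mu_j)(s-1-\mu_j).
\]
From now on $\rho=\beta+i\gamma$ runs over the zeroes of $\xi^*$, with multiplicity. They lie in $0<\beta<1$, and they are permuted by $\rho\mapsto\bar\rho$ and by $\rho\mapsto1-\rho$. Those with $\beta>1/2$ are exactly the zeroes of $L$ in that half-plane.

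\begin{definition}[The functions $g$ and $E$]
Let $g(v)=(1-v)^3(1+3v+v^2)$ for $0\le v\le1$, and $g(v)=0$ for $v>1$. Let $E(c)=\int_0^1g(v)e^{cv}\dd v$.
\end{definition}

This weight also appears in \cite{Xy}. The function $g(|v|)$ is the convolution square of $g_0(a)=\sqrt{30}\max(\frac14-a^2,0)$. It is twice continuously differentiable, with $0\le g\le g(0)=1$ and $g''(0)=-10$. Direct integration gives
\begin{equation}\label{Psi}
\Psi(z):=\int_{-1}^1g(|v|)e^{zv}\dd v=\frac{30}{z^6}\big(e^{z/2}(z-2)+e^{-z/2}(z+2)\big)^2,
\end{equation}
which is non-negative for imaginary $z$, and
\[
E(c)=-\frac1c+\frac{10}{c^3}+\frac{30}{c^4}-\frac{120}{c^6}+\frac{30e^c(c-2)^2}{c^6}.
\]
We need $E(0)=5/12$, $E(2)=3/4$ and the following values, rounded to six places.
\[
\begin{array}{lll}
E(-1)=0.327449, & E(-0.55)=0.363529, & E(1)=0.548455,\\
E(2.295)=0.829018, & E(3)=1.069364, & E(3.195)=1.151818,\\
E(4)=1.593696, & E(5)=2.484899, & E(6)=4.050708.
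\end{array}
\]

Let $\mathcal C$ be the convex cone of continuous functions $H$ on $[0,1]$ such that
\[
\int_0^1g(v)H(v)\cos(\omega v)\dd v\ge0\qquad\text{for all }\omega\in\R.
\]

\begin{lemma}\label{cone}
The cone $\mathcal C$ contains $1$, $2-e^v$, and $e^{-\lambda v}-0.63$ for $0\le\lambda\le1$.
\end{lemma}

\begin{proof}
By \eqref{Psi}, $\mathcal C$ contains $\cos(av)$ for every real $a$. For $0<\lambda\le1$, the cosine series of $e^{-\lambda v}$ on $[0,1]$ has constant term $(1-e^{-\lambda})/\lambda>0.63$. Its other coefficients are $2\lambda(1-(-1)^ne^{-\lambda})/(\lambda^2+\pi^2n^2)\ge0$. This deals with the first and third functions.

For the second, put $\phi(a)=g_0(a)e^{i\omega a}$ and $\Phi(a)=\int e^{|a-b|}\phi(b)\dd b$, with all integrals taken over $[-\frac12,\frac12]$. Since $g(|v|)=(g_0*g_0)(v)$, we must show that $\int\Phi\bar\phi\le2|\int\phi|^2$. We have $\Phi''-\Phi=2\phi$ and $\Phi'(\pm\frac12)=\pm\Phi(\pm\frac12)$. Put $S=\Phi(\frac12)+\Phi(-\frac12)$ and $I=\int\Phi$, so that $2\int\phi=S-I$. Integration by parts and the Cauchy--Schwarz inequality give
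\[
2\int\Phi\bar\phi=|\Phi(\tfrac12)|^2+|\Phi(-\tfrac12)|^2-\int|\Phi'|^2-\int|\Phi|^2\le\tfrac12|S|^2-|I|^2\le|S-I|^2 .\qedhere
\]
\end{proof}

\begin{definition}[The functions $f$ and $K$]
Let $\eta$, $x$ and $U$ satisfy one of
\[
\text{\rm(A)}\quad 0<\eta\le0.06,\ \ 0\le x\le3.55,\ \ 0.9\le U\le1;\qquad
\text{\rm(B)}\quad 0<\eta\le0.261,\ \ x=0,\ \ U=1.
\]
Put $h=\frac12-x\eta$ and
\[
f(u)=\frac{g(\eta|u|/U)}{\cosh hu},\qquad K(b,y)=\eta\int_0^\infty f(u)\cosh(bu)\cos(yu)\dd u .
\]
\end{definition}

In both cases $h\ge0.287$ and $h^2+10\eta^2/U^2\le1$. Division by a hyperbolic cosine is the device used by Odlyzko and Poitou to bound discriminants (see \cite{Po}). It amounts to the ideal weight that is approximated by a polynomial in \cite[\S3]{BTY}. For $u\ge0$ we have
\begin{equation}\label{eps}
\frac{\cosh((h+c\eta)u)}{\cosh hu}=e^{c\eta u}-\varepsilon_c(u),\qquad \varepsilon_c(u):=\frac{2\sinh(c\eta u)}{e^{2hu}+1}.
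\end{equation}
Here $\varepsilon_c$ is odd in $c$, the ratio $\varepsilon_c/c$ increases with $c>0$, and
\begin{equation}\label{epsint}
\eta\int_0^\infty\varepsilon_c(u)\dd u\le\frac{2c\eta^2}{4h^2-c^2\eta^2}\qquad(0\le c\eta<2h).
\end{equation}

\begin{lemma}[Non-negativity and decay]\label{Klem}
If $|b|\le h$ then $K(b,y)\ge0$ for all real $y$. In case {\rm(A)} we also have $|K(b,y)|\le2\eta/y^4$ for $|b|\le\frac12$ and $|y|\ge6$.
\end{lemma}

\begin{proof}
Let $|b|<h$. The functions $g(\eta|u|/U)$ and $\cosh(bu)/\cosh(hu)$ are the Fourier transforms of the probability densities
\[
f_1(r)=\frac U{2\pi\eta}\Psi\Big(\frac{irU}\eta\Big),\qquad
f_2(r)=\frac1h\,\frac{\cos(\pi b/2h)\cosh(\pi r/2h)}{\cosh(\pi r/h)+\cos(\pi b/h)}.
\]
Hence $K(b,y)=\pi\eta\,(f_1*f_2)(y)\ge0$.

Now assume (A) and $|y|\ge6$. For $|z|\ge45$, \eqref{Psi} gives $|\Psi(z)|\le131\cosh^2(\frac12\Re z)|z|^{-4}$. Also $\eta/U\le1/15$. Therefore, for $|r|\ge|y|/2$,
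\[
\pi\eta f_1(r)\le\frac{1048\eta^4}{U^3y^4}\le\frac{0.32\eta}{y^4},\qquad
\pi\eta f_2(r)\le6.3\eta e^{-\pi|y|/2}\le\frac{0.67\eta}{y^4}.
\]
In the convolution at least one argument has modulus at least $|y|/2$, so $K(b,y)\le\eta/y^4$. Both conclusions extend to $|b|=h$ by continuity.

If $|b|=h+\delta$ with $0<\delta\le x\eta$, then $\delta<h$ and
\[
K(b,y)=U\Re\Psi\big((\delta+iy)U/\eta\big)-K(h-\delta,y).
\]
The first term on the right has modulus at most $131\cosh^2(1.775)\eta^4/(U^3y^4)\le0.37\eta/y^4$.
\end{proof}

Write $\ell(\tau)=\log\big(\sqrt{\tau^2+5/4}\,/2\pi\big)$.

\begin{lemma}[The explicit formula]\label{EF}
Let $T(u)=\sum_\tau c_\tau\cos\tau u$ be a finite sum with real frequencies $\tau$, with $c_\tau\ge0$, and with $T(u)\ge0$ for all $u$. Then
\begin{equation}\label{master}
\frac12\sum_\rho\sum_\tau c_\tau K(\beta-\tfrac12,\gamma-\tau)-\sum_\tau c_\tau K(\tfrac12,\tau)
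\le\frac\eta4\Big(T(0)\log C+d\sum_\tau c_\tau\ell(\tau)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(u)=f(u)\cos\tau u$ and $\widehat F(z)=\int_\R F(u)e^{zu}\dd u$. We apply Weil's explicit formula (cf.\ \cite[\S5.5]{IK}), using Gauss's integral for $\psi=\Gamma'/\Gamma$ on the line $\sigma=2$. It gives
\begin{equation}\label{weil}
\sum_\rho\widehat F(\rho-\tfrac12)=2\widehat F(\tfrac12)+\log q+\sum_jA_j-2\sum_n\frac{\Lambda_L(n)}{\sqrt n}F(\log n).
\end{equation}
Here $A_j=A(\mu_j)$ if $\Re\mu_j\ge-\frac12$, and $A_j=A(\mu_j)+2\widehat F(\frac12+\mu_j)$ otherwise, where
\[
A(\mu)=-\log\pi+\int_0^\infty\Big(\frac{e^{-2u}}u-\frac{2F(u)e^{-(1/2+\mu)u}}{1-e^{-2u}}\Big)\dd u .
\]

Suppose that $\Re\mu\ge0$. Then
\[
A(\mu)=\frac1{2\pi}\int_\R\widehat F(ir)\Big(\psi\Big(\frac14+\frac{\mu+ir}2\Big)-\log\pi\Big)\dd r .
\]
By Lemma \ref{Klem}, $\widehat F(ir)/2\pi$ is an even probability density. Its second moment is
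\[
-F''(0)=\tau^2+h^2+10\eta^2/U^2\le\tau^2+1 .
\]
We have $\Re\psi(w)\le\log|w|$ for $\Re w\ge\frac14$ (see \cite{Ch}), so Jensen's inequality gives
\[
\Re A(\mu)\le\tfrac12\log\big(|\tfrac12+\mu|^2+\tau^2+1\big)-\log2\pi\le\log(1+|\mu|)+\ell(\tau).
\]

Suppose next that $\Re\mu_j<0$. Then
\[
A_j=A(\mu_j+2)\mp2\int_0^\infty F(u)e^{\mp(1/2+\mu_j)u}\dd u,
\]
with the upper sign if $\Re\mu_j\ge-\frac12$ and the lower sign otherwise. The exponential has modulus at most $1$, so the last term has modulus at most $\pi/h$. Since $\pi/h+\log3<13$, we get $\Re A_j\le13+\log(1+|\mu_j|)+\ell(\tau)$.

Finally, multiply \eqref{weil} by $\eta c_\tau/4$, take real parts and sum over $\tau$. The sum over $n$ may be discarded, because $fT\ge0$.
\end{proof}

If $\beta>\frac12$ and $\gamma\ne0$, then the four zeroes $\rho$, $\bar\rho$, $1-\rho$, $1-\bar\rho$ together contribute
\begin{equation}\label{quad}
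\eta\int_0^\infty f(u)\cosh\big((\beta-\tfrac12)u\big)\cdot2\cos(\gamma u)\,T(u)\dd u
\end{equation}
to the left side of \eqref{master}. A real pair $\beta$, $1-\beta$ contributes the same integral without the factor $2\cos\gamma u$.

\begin{lemma}[Distant zeroes]\label{far}
Assume {\rm(A)}, and that $t\ge120$ and $\eta(5\log C+3.5\,d\log t)<1$. Suppose that $T(0)\le7.2$, and that all frequencies of $T$ satisfy $|\tau|\le Yt$, where $Y\le16$. Then the zeroes with $|\gamma|>(Y+\frac12)t$ contribute at least $-0.0006$ to the left side of \eqref{master}.
\end{lemma}

\begin{proof}
For these zeroes $|\gamma-\tau|\ge60$, so Lemma \ref{Klem} gives
\[
\tfrac12|K(\beta-\tfrac12,\gamma-\tau)|\le\frac{\eta}{3590(4+(\gamma-\tau)^2)}\le\frac\eta{3590}\Re\frac1{2+i\tau-\rho}.
\]
By Hadamard's factorisation, the bound for $\Re\psi$ above, and $|2+i\tau|\le2\pi et$,
\[
\sum_\rho\Re\frac1{2+i\tau-\rho}=\Re\frac{{\xi^*}'}{\xi^*}(2+i\tau)\le\frac32+\frac12(\log C+d\log t+d)+\Re\frac{L'}L(2+i\tau).
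\]
Since $T\ge0$, we have $\sum_\tau c_\tau\Re(L'/L)(2+i\tau)\le0$. The other terms on the right sum to at most $0.27/\eta$. The contribution therefore has modulus at most $7.2\cdot0.27/3590<0.0006$.
\end{proof}

\section{The trigonometric polynomials}\label{trig}

For a polynomial $P(\theta)=\sum_{j\in\mathbb Z}p_j\cos j\theta$ with $p_j=p_{-j}$, put $b_j=p_{j-1}+p_{j+1}$. Then $2\cos\theta\,P(\theta)=\sum_jb_j\cos j\theta$. We use the three non-negative polynomials
\[
P_1=1+\cos\theta,\qquad P_3=\frac{|1+2e^{i\theta}+2e^{2i\theta}+e^{3i\theta}|^2}{10},\qquad P_4=\frac{(3+14\cos\theta+12\cos^2\theta)^2}{197},
\]
whose data are as follows.
\[
\begin{array}{ccccc}
\toprule
 & p_0,p_1,\dots & b_0,b_1,\dots & P(0) & \kappa\\ \midrule
P_1 & 1,\ 0.5 & 1,\ 1,\ 0.5 & 2 & 3.564\\
P_3 & 1,\ 0.8,\ 0.4,\ 0.1 & 1.6,\ 1.4,\ 0.9,\ 0.4,\ 0.1 & 3.6 & 5.730\\
P_4 & (197,168,103,42,9)/197 & (336,300,210,112,42,9)/197 & 841/197 & 6.414\\
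\bottomrule
\end{array}
\]
The last column is a lower bound for $P(0)\log2\pi-\frac12\log\frac54-2\sum_{j\ge1}p_j\log j$. Thus, for all real $t$,
\begin{equation}\label{kappa}
\sum_jp_j\ell(jt)\le(P(0)-1)\log\sqrt{t^2+5/4}-\kappa .
\end{equation}

The next lemma controls the term that arises when the ordinate of the second zero is close to $kt$.

\begin{lemma}[The resonant term]\label{res}
Let $x\in\{0,1,2,3\}$. Take $P=P_1$ if $x=0$, and $P=P_3$ otherwise. For an integer $k\ge0$ and $0\le\lambda\le1$ put
\[
H(v)=b_ke^{(x-1)v}-p_ke^{xv}+2p_ke^{-\lambda v}.
\]
Then $\int_0^1g(v)H(v)\cos(\omega v)\dd v\ge-D$ for all real $\omega$. Here $D=0$ if $x\le1$ or $k\ge5$, and otherwise $D$ is given by Table \ref{tab}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|cccc}
\toprule
 & \multicolumn{4}{c|}{$x=2$} & \multicolumn{4}{c}{$x=3$}\\
$k$ & $B$ & $\langle\varphi\rangle$ & $\operatorname{Var}\varphi\le$ & $D$ & $B$ & $\langle\varphi\rangle$ & $\operatorname{Var}\varphi\le$ & $D$\\ \midrule
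0 & 1.4 & 2.149 & 0.00837 & 0.039 & 2 & 2.946 & 0.07572 & 0.115\\
1 & 1 & 1.719 & 0.00536 & 0.031 & 1.2 & 2.046 & 0.04378 & 0.088\\
2 & 0.3 & 0.860 & 0.00134 & 0.016 & 0 & 0.593 & 0.00758 & 0.037\\
3 & 0 & 0.347 & 0.00086 & 0.013 & 0 & 0.463 & 0.01741 & 0.055\\
4 & 0 & 0.132 & 0.00068 & 0.011 & 0 & 0.180 & 0.00585 & 0.032\\
\bottomrule
\end{tabular}
\caption{The constants in Lemma \ref{res} and its proof.}\label{tab}
\end{table}

\begin{proof}
If $k\ge5$ then $H=0$. Put $w=e^v$ and $J=2p_k(e^{-\lambda v}-0.63)$. For $x=0$ and $x=1$ respectively,
\[
H=b_ke^{-v}+J+0.26p_k,\qquad H=p_k(2-w)+J+(b_k-0.74p_k).
\]
Both lie in $\mathcal C$ by Lemma \ref{cone}.

Now let $x\ge2$. Take means and variances with respect to the probability measure $g(v)\dd v/E(0)$, so that $\langle w^n\rangle=E(n)/E(0)$. To six places, the covariances $c_{ij}$ of $w^i$ and $w^j$ are
\[
\begin{array}{lll}
c_{11}=0.067376, & c_{12}=0.197148, & c_{13}=0.446643,\\
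c_{22}=0.584870, & c_{23}=1.344108, & c_{33}=3.134916.
\end{array}
\]
Let $\varphi=b_kw^{x-1}-p_kw^x+Bw$, with $B$ as in Table \ref{tab}. The table records the resulting mean and variance of $\varphi$. We have
\[
H=(\varphi-\langle\varphi\rangle)+B(2-w)+J+\big(\langle\varphi\rangle-2B+1.26p_k\big).
\]
The last bracket is positive in all ten cases, so $H-(\varphi-\langle\varphi\rangle)$ lies in $\mathcal C$. By Cauchy--Schwarz, the integral in the lemma is at least $-\frac5{12}\sqrt{\operatorname{Var}\varphi}\ge-D$.
\end{proof}

\section{Proof of Lemma \ref{high}}\label{pfhigh}

Suppose, for a contradiction, that $\rho_1=1-\eta+it$ is a zero with
\[
t\ge120,\qquad 0<\eta<\frac1{5\log C+3.5\,d\log t}.
\]
Then $\eta<0.06$. Also, for $n>0$,
\begin{equation}\label{cost}
\frac\eta4\big(a\log C+nd\log t\big)<\frac n{14}\qquad\text{whenever } a\le\frac{10n}7 .
\end{equation}
Set aside one copy of each of $\rho_1$, $\bar\rho_1$, $1-\rho_1$ and $1-\bar\rho_1$. Let $Z(x,Y)$ be the statement that every remaining zero with $|\gamma|\le Yt$ satisfies $|\beta-\frac12|\le\frac12-x\eta$. Clearly $Z(0,Y)$ holds for every $Y$.

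\begin{lemma}[Iteration lemma]\label{iter}
Let $(x,\Delta,Y)$ be one of
\[
(0,1,15),\qquad(1,1,11.5),\qquad(2,1,8),\qquad(3,0.55,4.5).
\]
Then $Z(x,Y+3.5)$ implies $Z(x+\Delta,Y)$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry there is a remaining zero $\rho_2=\beta_2+it_2$ with
\[
\beta_2=1-(x+\lambda)\eta,\qquad 0\le\lambda<\Delta,\qquad 0\le t_2\le Yt .
\]
We apply Lemma \ref{EF} with this $x$ and with $U=1$, so that $h\ge0.32$. Take $P$ as in Lemma \ref{res}. If $t_2=0$, let $T(u)=P(tu)$. If $t_2>0$, let
\[
T(u)=P(tu)(1+\cos t_2u)=\sum_jp_j\cos(jtu)+\sum_jp_j\cos((t_2-jt)u).
\]
We call the situation \emph{resonant} if $t_2>0$ and $|t_2-kt|<6$ for some integer $k$. This $k$ is then unique and non-negative, and we put $\chi(u)=\cos((t_2-kt)u)$. Otherwise we put $\chi=0$.

\medskip\noindent\emph{The left side of \eqref{master}.}
If $x=0$, then every zero contributes a non-negative amount. If $x\ge1$, then the frequencies of $T$ are at most $(Y+3)t$. The remaining zeroes with $|\gamma|\le(Y+3.5)t$ contribute non-negatively by Lemma \ref{Klem}, and the higher ones contribute at least $-0.0006$ by Lemma \ref{far}. We keep only the pole and the zeroes associated with $\rho_1$ and $\rho_2$.

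To evaluate \eqref{quad} when $t_2>0$, we use
\begin{align*}
2\cos(tu)T(u)&=\sum_jb_j\cos(jtu)+\sum_jb_j\cos((t_2-jt)u),\\
2\cos(t_2u)T(u)&=\sum_jp_j\big(\cos(jtu)+2\cos((t_2-jt)u)+\cos((2t_2-jt)u)\big).
\end{align*}
Since $|\beta_2-\frac12|\le h$, every term belonging to $\rho_2$ is non-negative. Of these we keep the constant term and the resonant term.

The terms of the pole and of $\rho_1$ that are neither constant nor resonant have frequency at least $6$ in modulus. Their coefficients sum to at most $3T(0)\le21.6$. By Lemma \ref{Klem} they contribute at least $-43.2\eta/6^4>-0.034\eta$.

When $t_2=0$ the constant terms are the same as when $t_2>0$, and the same estimates apply. In all cases, the left side of \eqref{master} is at least $M-0.034\eta-0.0006$, where
\[
M=\eta\int_0^\infty f(u)\Big((b_0+b_k\chi)\cosh\big((\tfrac12-\eta)u\big)-(1+p_k\chi)\cosh\tfrac u2+(1+2p_k\chi)\cosh\big((\beta_2-\tfrac12)u\big)\Big)\dd u .
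\]

We insert \eqref{eps} with $c=x-1$, $c=x$ and $c=-\lambda$. By Lemma \ref{res}, the exponential terms contribute at least $M_x-D$, where
\[
M_x=b_0E(x-1)-E(x)+E(-\Delta),
\]
and where $D=0$ in the non-resonant case. The other terms contribute the integral of $\eta g(\eta u)$ against
\[
-(b_0+b_k\chi)\varepsilon_{x-1}+(1+p_k\chi)\varepsilon_x+(1+2p_k\chi)\varepsilon_\lambda .
\]
The third term here is at least $-\varepsilon_1$. For $x\le1$ the first two terms have a non-negative sum. For $x=2,3$ we have $\varepsilon_x\ge1.5\varepsilon_{x-1}$, so their sum is at least
\[
-\big(b_0-1.5+|b_k-1.5p_k|\big)\varepsilon_{x-1}\ge-0.4\varepsilon_2 .
\]
By \eqref{epsint}, $\eta\int_0^\infty(0.4\varepsilon_2+\varepsilon_1)\dd u\le9\eta^2\le0.54\eta$. Hence the left side of \eqref{master} is at least
\begin{equation}\label{lhs}
M_x-D-0.574\eta-0.0006 .
\end{equation}
The values of $E$ in \S\ref{test} give
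\[
M_0>0.2382,\qquad M_1>0.4456,\qquad M_2>0.4549,\qquad M_3>0.4941 .
\]

\medskip\noindent\emph{The right side of \eqref{master} when $x=0$.}
Each frequency $t_2-jt$ has modulus at most $16t$, so $\ell(t_2-jt)\le\log t+0.935$. With \eqref{kappa} this gives $\sum c_\tau\ell(\tau)\le3\log t-1.69$, a bound that also holds when $t_2=0$. By \eqref{cost}, the right side of \eqref{master} is less than $3/14-0.42\eta$. Since $D=0$, comparison with \eqref{lhs} gives $0.023<0.154\eta$, which is false.

\medskip\noindent\emph{The right side of \eqref{master} when $x\ge1$.}
Now $|t_2-jt|\le14.5t$, so $\ell(t_2-jt)\le\log t+0.837$. A resonant frequency costs nothing, because $\ell(\tau)<0$ for $|\tau|<6$. Let $p^*=p_k$ in the resonant case and $p^*=0$ otherwise. With \eqref{kappa} we obtain
\[
\sum_\tau c_\tau\ell(\tau)\le(6.2-p^*)\log t-2.7,
\]
and again this also holds when $t_2=0$. We have $T(0)\le7.2<\frac{10}7\cdot5.2$. So by \eqref{cost}, the right side of \eqref{master} is less than $(6.2-p^*)/14-0.675\eta$. Comparison with \eqref{lhs} gives
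\[
M_x-D+\frac{p^*}{14}<\frac{6.2}{14}+0.0006<0.4435 .
\]
On the other hand, Table \ref{tab} shows that $M_x-D+p^*/14\ge0.4439$ in every case, the closest being $x=2$ and $k=4$. This is a contradiction.
\end{proof}

Four applications of Lemma \ref{iter} give $Z(3.55,4.5)$. We now apply Lemma \ref{EF} with $x=3.55$, $U=0.9$ and $T(u)=P_4(tu)$. By Lemmas \ref{Klem} and \ref{far}, the remaining zeroes contribute at least $-0.0006$. The non-constant terms belonging to the pole and to $\rho_1$ have frequency at least $120$, so they contribute at least $-10^{-6}\eta$.

The constant terms give $b_0K(\frac12-\eta,0)-K(\frac12,0)$, with $b_0=336/197$. By \eqref{eps} and \eqref{epsint}, this is at least
\[
0.9\big(b_0E(2.295)-E(3.195)\big)-\Big(b_0-\frac{3.55}{2.55}\Big)\eta\int_0^\infty\varepsilon_{2.55}(u)\dd u>0.2359-0.32\eta .
\]
By \eqref{kappa} and \eqref{cost}, with $a=841/197$ and $n=644/197$, the right side of \eqref{master} is less than $n/14-1.6\eta<0.2336-1.6\eta$. Hence
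\[
0.2353-0.33\eta<0.2336-1.6\eta,
\]
which is impossible. This proves Lemma \ref{high}.

\section{Proof of Lemma \ref{low}}\label{pflow}

Here we use case (B), so that $h=\frac12$ and every zero contributes a non-negative amount to \eqref{master}. This is permitted because the width of \eqref{region} is at most $1/(3.5\log3)<0.261$.

Suppose that $1-\eta+it$ is a zero in \eqref{region} with $0<t\le120$, and take $T(u)=P_4(tu)$. By \eqref{quad} and \eqref{eps}, the left side of \eqref{master} is at least
\[
\sum_j\int_0^1g(v)(b_je^{-v}-p_j)\cos\frac{jtv}\eta\dd v+\eta\int_0^\infty g(\eta u)\varepsilon_1(u)\cdot2\cos(tu)P_4(tu)\dd u .
\]
For $j\ne0$ we have $0.63b_j\ge p_j$, so these terms are non-negative by Lemma \ref{cone}. The term $j=0$ equals $b_0E(-1)-E(0)>0.1418$.

If $-1\le c\le0$ then $|3+14c+12c^2|\le3$, so $2\cos\theta\,P_4(\theta)\ge-18/197$ for all $\theta$. By \eqref{epsint}, the last integral therefore contributes at least $-0.052\eta$. The left side of \eqref{master} thus exceeds $0.1418-0.052\eta$.

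For the right side, note that $3.2691\log\sqrt{t^2+5/4}-1.985\log t^*$ is increasing for $t\ge0$, and is less than $6.15$ at $t=120$. By \eqref{kappa}, the right side of \eqref{master} is at most
\begin{align*}
\frac\eta4\big(4.27\log C+1.985\,d\log t^*-0.26\big)&\le0.1418\,\eta\,(8\log C+3.5\,d\log t^*)-0.065\eta\\
&<0.1418-0.065\eta .
\end{align*}
This is a contradiction, so every zero in this part of \eqref{region} is real.

Finally, suppose that \eqref{region} contains two real zeroes, counted with multiplicity. Take $\eta=1/(8\log C+3.5\,d\log3)$ and $T=1$. By \eqref{eps}, each of them contributes, together with its reflection, at least $K(\frac12-\eta,0)\ge E(-1)$. Since $\ell(0)<0$, \eqref{master} gives
\[
0.238<2E(-1)-E(0)\le\frac\eta4\log C\le\frac1{32},
\]
which is false. This proves Lemma \ref{low}, and with it Theorem \ref{main}.

\end{document}
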